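\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ser}{(\!(t)\!)}

\begin{document}

\title[Free groups are resistant in characteristic zero]
{Can one non-monomial relation collapse a free group algebra?
The case of characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G.\,M.\,Bergman has asked whether every element $r$ with at least two
terms in the group algebra $kF$ of a free group generates a proper
$2$-sided ideal. We prove that it does whenever $k$ has
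characteristic~$0$. In fact there is always a free generator $x$ such
that the group algebra on the other generators embeds in $kF/(r)$, and
we give two conditions under which a prescribed $x$ will serve.

In the other direction, we show that the corresponding property fails,
over every field, for all groups having two commuting nonabelian
subgroups. This answers Bergman's question on right-angled Artin groups
in the negative. Together, these results show that a residually free
group has the property in characteristic~$0$ if and only if it does not
contain $F_2\times F_2$. The question for free groups in positive
characteristic is left open.
\end{abstract}
\maketitle

\section{Point of departure: Bergman's question on free groups}
\label{S.intro}

The notion we shall study comes from \cite{B}. Ideals will always be
$2$-sided, and $(r)$ denotes the ideal generated by $r$.

\begin{definition}
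An element of a group algebra $kG$ is {\em non-monomial} if its support
has at least two elements. The group $G$ is {\em $k$-resistant} if
$(r)\neq kG$ for all non-monomial $r\in kG$, and {\em resistant} if this
holds for every field $k$.
\end{definition}

\begin{question}[{\cite[Question~2]{B}}]\label{Q.free}
Is every free group resistant?
\end{question}

The only resistant groups exhibited in \cite{B} are torsion-free
abelian. For free groups, that paper handles elements with exactly two
terms, and it closes off the approach through solvable quotients by
showing that no nonabelian solvable group is resistant. We know of no
later progress.

We shall prove that free groups are $k$-resistant for every field $k$ of
characteristic~$0$. More precisely, if $F$ is free on $X$ and $r\in kF$
is non-monomial, then for some $x\in X$ the group algebra on $X-\{x\}$
embeds in $kF/(r)$ (Theorem~\ref{T.main}). We do not settle the case of
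positive characteristic.

The closest earlier results concern free associative algebras in
characteristic~$0$. Makar-Limanov \cite{ML} proved the Freiheitssatz for
these by constructing an algebraically closed division ring. Kolesnikov
\cite{K1,K2} simplified the argument, and found nonzero solutions of
polynomial equations having more than one homogeneous component.
Recently Yan, Shen and Yang \cite{YSY} used a related symbol calculus to
prove Makar-Limanov's conjecture on matrix values of small rank. For a
group algebra, however, the relation contains inverses and the solution
must be invertible. Since symbols have commuting leading terms, even
$xy=2yx$ has no invertible solution among them.

In \S\S\ref{S.symbols}--\ref{S.solve} we solve {\em inhomogeneous}
relations in a variant of Makar-Limanov's division ring, and use
differentials to measure how generic the solutions are. In
\S\ref{S.glue} we replace an arbitrary relation by a family of
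translates of an inhomogeneous one, and glue their solutions together.
Section~\ref{S.Frei} takes up the Freiheitssatz proposed in \cite{B}.
In \S\ref{S.comm} we find a new obstruction to resistance and determine
which residually free groups are resistant in characteristic~$0$.
Some questions are collected in \S\ref{S.open}.

\section{A division ring of symbols}\label{S.symbols}

From here through \S\ref{S.Frei}, $k$ has characteristic $0$. We write
$F(Y)$ for the free group on a set $Y$.

A {\em differential ring} will mean a commutative $\mathbb{Q}$-algebra
with two commuting derivations $\partial_1,\partial_2$. For a
differential field $K$, let $K\{u\}$ be the polynomial ring in the
symbols $\partial_1^i\partial_2^ju$, graded by total degree. It is a
basic fact of differential algebra that an irreducible $P\in K\{u\}$
which is not a scalar multiple of $u$ has a nonzero root in some
differential extension field. (See \cite[Chapter~IV, \S6]{Kolchin}, or
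\cite[\S4]{YSY} for a direct proof.)

Give $k$ the zero derivations, adjoin differential indeterminates
$y_1,y_2,\dots$, and then adjoin roots transfinitely. We obtain a
differential field $K$ such that
\begin{equation}\label{d.closed}
\text{every $P\in K\{u\}$ not of the form $cu^n$ $(c\in K,\ n\geq0)$
has a nonzero root in $K$.}
\end{equation}
Let $C$ be the field of constants of $K$. Its elements are
differentially algebraic over $k$, so the $\partial_1^i\partial_2^jy_l$
remain algebraically independent over $C$.

For a ring or module $R$, let $R\ser$ be the set of formal sums
$a=\sum a_\alpha t^\alpha$ with {\em real} exponents and well-ordered
support. Let $v(a)$ be the least exponent occurring $(v(0)=\infty)$, and
call its coefficient the {\em leading coefficient}. If $R$ is a
differential ring, then so is $R\ser$, with the derivations acting on
coefficients. Define on it a second product
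\begin{equation}\label{d.star}
a\star b\ =\ \sum_{n\geq0}\frac{t^n}{n!}\,
(\partial_1^na)(\partial_2^nb).
\end{equation}
This is the usual composition law for symbols of differential operators.
It is associative, since both bracketings of $a\star b\star c$ expand to
\[
\sum_{i,j,l}\frac{t^{i+j+l}}{i!\,j!\,l!}\,
(\partial_1^{i+j}a)(\partial_2^i\partial_1^lb)(\partial_2^{j+l}c).
\]
Call the resulting ring $A(R)$. The element $t$ is central in it, and
leading terms multiply as they do in $R\ser$. A geometric series shows
that an element with invertible leading coefficient is invertible. Thus
$A=A(K)$ is a division ring.

\begin{proposition}\label{P.d}
The center of $A$ is $Z=C\ser$. There exist a division ring $\D$
containing $A\otimes_ZA^{\rm op}$, a left $\D$-vector space $\Omega$,
and a $Z$-linear map $d:A\to\Omega$ with
\[
d(a\star b)=(a\otimes1)\,db+(1\otimes b)\,da,
\]
such that $dy_1,dy_2,\dots$ are linearly independent over $\D$.
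\end{proposition}

\begin{proof}
Clearly $Z$ is central. Given $a\notin Z$, subtract an element of $Z$ so
that the leading coefficient $a_\alpha$ is not in $C$. The coefficient
of $t^{\alpha+1}$ in $a\star y_l-y_l\star a$ is
$\partial_1a_\alpha\,\partial_2y_l-\partial_2a_\alpha\,\partial_1y_l$.
This cannot vanish for both $l=1$ and $l=2$, since $y_1,y_2$ have
nonzero Jacobian. So $a$ is not central.

The ring $\D_0=K[\partial_1,\partial_2]$ of differential operators is an
Ore domain. Let $\D_1$ be its division ring of fractions, and let
$\D=\D_1\ser$, with $t$ central. For $a\in A$, define elements of
$\D_0\ser$ by
\[
L_a=\sum_n\frac{t^n}{n!}(\partial_1^na)\,\partial_2^n,\qquad
R_a=\sum_n\frac{t^n}{n!}(\partial_2^na)\,\partial_1^n.
\]
The ring $\D_0\ser$ acts faithfully on $A(K\{u\})$, and $L_a$, $R_a$ act
as left and right multiplication by $a$. Hence
$a\otimes b\mapsto L_aR_b$ is a homomorphism
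$A\otimes_ZA^{\rm op}\to\D$. It is injective, because its domain is
simple.

The module $\Omega_{K/C}$ of K\"ahler differentials is a left
$\D_0$-module, via
$\partial_i(a\,db)=(\partial_ia)\,db+a\,d(\partial_ib)$. Put
$\Omega=(\D_1\otimes_{\D_0}\Omega_{K/C})\ser$, and define $d$
coefficientwise. Applying $d$ to \eqref{d.star} gives
$d(a\star b)=L_a\,db+R_b\,da$.

Finally, the $\partial_1^i\partial_2^jy_l$ are algebraically independent
over $C$, so their differentials are linearly independent over $K$. That
is, the $dy_l$ are linearly independent over $\D_0$. They remain so over
$\D_1$ by Ore localization, and over $\D$ by comparison of coefficients.
\end{proof}

\section{Elements with independent differentials}\label{S.indep}

In this section we write the product of $A$ as juxtaposition.

\begin{definition}
A family of elements of $A$ is {\em independent} if their images under
$d$ are linearly independent over $\D$.
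\end{definition}

The point of this notion is that it inherits the exchange property of
linear independence. We need to know that independent elements behave
like free variables, in two senses. The first is obtained from a version
of Fox's free derivatives \cite{Fox}. The symbol $\amalg$ denotes the
coproduct of $Z$-algebras.

\begin{lemma}\label{L.coprod}
Let $E$ be a $Z$-subalgebra of $A$, and let $a_1,\dots,a_m\in A$ have
differentials linearly independent modulo the $\D$-span of $dE$. Then
the homomorphism $E\amalg Z\,F(w_1,\dots,w_m)\to A$ taking $w_i$ to
$a_i$ is injective. In particular, an independent family generates a
free group algebra over $Z$.
\end{lemma}

\begin{proof}
Adjoining the $a_i^{\pm1}$ to $E$ one at a time, we reduce to $m=1$,
and drop the subscripts. Let $\rho:R=E\amalg Z[w^{\pm1}]\to A$ be the
given map, and $J$ its kernel. Fix a $Z$-basis of $E$ containing $1$.
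Then $R$ has a basis consisting of the words
$b_0w^{\varepsilon_1}b_1\cdots w^{\varepsilon_n}b_n$, where the $b_i$
are basis elements, $\varepsilon_i=\pm1$, and $b_i\neq1$ whenever
$\varepsilon_i=-\varepsilon_{i+1}$. Call $n$ the length of the word and
$\varepsilon_n$ its last exponent.

Define a linear map $\Delta:R\to R\otimes_ZR$ by summing, for each word,
over its letters $w^{\pm1}$. A factorization $p\,w\,q$ contributes
$p\otimes q$, and a factorization $p\,w^{-1}q$ contributes
$-pw^{-1}\otimes w^{-1}q$. By the Leibniz rule,
\[
d\rho(s)\equiv\bigl((\rho\otimes\rho)\Delta s\bigr)\,da
\quad\text{modulo the span of $dE$.}
\]
So if $s\in J$, then $(\rho\otimes\rho)\Delta s=0$. Hence $J$ also
contains $s_\varphi=(\mathrm{id}\otimes\varphi\rho)\Delta s$ for every
$Z$-linear $\varphi:A\to Z$.

Suppose $J\neq0$, and take a nonzero $s\in J$ whose longest words have
the least possible length $n$. Then $n\geq1$. Suppose $s$ contains a
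word $p\,w\,b$ of length $n$. The terms of $s$ beginning with $p\,w$ add
up to $p\,w\,e$, where $0\neq e\in E$. Since $p$ does not end in
$w^{-1}1$, the coefficient of $p$ in $s_\varphi$ is $\varphi(e)$, which
we may take to be nonzero. Words of length $n$ in $s_\varphi$ arise only
from words of length $n$ in $s$ with last exponent $-1$, and themselves
have last exponent $-1$.

We may therefore assume that all words of length $n$ in $s$ have last
exponent $-1$. Now $a^{-1}$ satisfies the same hypothesis as $a$, so we
can apply the same step with $w$ and $w^{-1}$ interchanged. This gives a
nonzero element of $J$ with no words of length $\geq n$, a
contradiction.
\end{proof}

The second sense concerns rational expressions. The idea of the first
half of the next proof is taken from Mai, Speicher and Yin \cite{MSY},
who obtain the free skew field from an analogous condition on operators.
The second half is Cohn's argument that such a division ring is
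determined by the matrices it inverts \cite[Chapter~7]{CohnFIR}.

\begin{lemma}\label{L.iso}
If $a=(a_1,\dots,a_n)$ and $b=(b_1,\dots,b_n)$ are independent families,
then the division $Z$-subalgebras of $A$ that they generate are
isomorphic, by a $Z$-algebra map taking each $a_i$ to $b_i$.
\end{lemma}

\begin{proof}
Let $M=M_0+\sum_iM_ix_i$, where the $M_i$ are $m\times m$ matrices over
$Z$. We claim that $M(a)$ is singular if and only if some subspace
$U\subseteq Z^m$ satisfies
\begin{equation}\label{d.shrunk}
\dim\,\textstyle\sum_{i\geq0}M_iU\ <\ \dim U.
\end{equation}
``If'' is clear. Conversely, let $U$ be minimal among the subspaces such
that $M(a)$ kills a nonzero element of $U\otimes_ZA$. Restrict the $M_i$
to maps $U\to\sum_iM_iU$, given in some bases by matrices $M'_i$. Then
$M'(a)\,u=0$ for a nonzero column $u$ over $A$. By minimality, the
entries $u_j$ are linearly independent over $Z$.

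If \eqref{d.shrunk} fails, there is also a nonzero row $w$ with
$wM'(a)=0$. Apply $d$ to $M'(a)\,u=0$ and multiply on the left by $w$.
This gives
\[
\sum_{i\geq1}\Bigl(\sum_j(wM'_i)_j\otimes u_j\Bigr)da_i=0.
\]
As $a$ is independent, each inner sum vanishes. Hence $wM'_i=0$ for
$i\geq1$, and then also for $i=0$. But the columns of the $M'_i$ span
the target space, so $w=0$. This contradiction proves the claim.

Condition \eqref{d.shrunk} does not mention $a$. Moreover, any square
matrix over $Z\langle x_1,\dots,x_n\rangle$ can be made linear by
adjoining an identity block and performing elementary operations. So the
same square matrices over that ring are invertible at $a$ and at $b$.

Let $S\subseteq A\times A$ be the set of pairs of values at $a$ and $b$
of expressions $\alpha M^{-1}\beta$, where $M$ is such an invertible
matrix and $\alpha$, $\beta$ are a row and a column of polynomials.
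Using block triangular matrices, one sees that $S$ is a subalgebra
containing the $(a_i,b_i)$. A value of $\alpha M^{-1}\beta$ is nonzero
exactly when
$\left(\begin{smallmatrix}M&\beta\\ \alpha&0\end{smallmatrix}\right)$ is
invertible there. Its inverse is then minus the lower right entry of the
inverse of that matrix. Thus $S$ is a division ring, and it is the graph
of the desired isomorphism.
\end{proof}

\section{Which relations can be solved in $A$?}\label{S.solve}

Call $f\in k\,F(Y)$ {\em inhomogeneous in} $e\in Y$ if the exponent sums
of $e$ in the members of $\supp(f)$ are not all equal. Such relations
yield to Newton's polygon method, used as in \cite{ML,K1,K2}. Because of
the inverses, we give the whole argument.

We first describe a substitution operation. Let $S$ be $K\{u\}$ or
$K\{u\}[u^{-1}]$, and let $R$ be a differential $K$-algebra. Let
$z\in R\ser$ have $v(z)\geq0$; in the second case, assume that its
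constant term $z_0$ is invertible. For $P\in S$, compute $P(z)$ using
the commutative product. It has constant term $P(z_0)$, and its support
lies in the monoid generated by the support of $z$, which is well
ordered \cite{Neumann}. Hence
\[
\Phi=\textstyle\sum P_\alpha t^\alpha\ \longmapsto\
\Phi(z)=\sum P_\alpha(z)\,t^\alpha
\]
is well defined. It respects the commutative product and the
derivations, and does not decrease $v$. So it is a homomorphism
$A(S)\to A(R)$ fixing $A$.

\begin{proposition}\label{P.solve}
If $f\in k\,F(e_0,\dots,e_n)$ is inhomogeneous in $e_0$, then
$f(a,y_1,\dots,y_n)=0$ for some nonzero $a\in A$.
\end{proposition}

\begin{proof}
For a unit $z$ of any $A(R)$ as above, write $f[z]$ for
$f(z,y_1,\dots,y_n)$, computed with $\star$. Suppose $f[a]\neq0$ for all
nonzero $a\in A$.

Decompose $f$ into nonzero components $f_j$ according to the exponent
sum $j$ of $e_0$. The series $f_j[u]\in A(K\{u\}[u^{-1}])$ has
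coefficients homogeneous of degree $j$. It is nonzero, because
$f_j[y_{n+1}]\neq0$ by Lemma~\ref{L.coprod}. Choose a real $\gamma$ such
that the minimum of the numbers $v(f_j[u])+j\gamma$ is attained at least
twice, and put $g[z]=f[t^\gamma z]$. The leading coefficient of $g[u]$
is then inhomogeneous. By \eqref{d.closed}, it has a nonzero root
in~$K$.

For $a\in A$ with $v(a)=0$, and $\delta>0$, put
\[
B(a,\delta)=\{b\in A\mid v(b-a)\geq\delta\},\qquad
\Phi_{a,\delta}=g[a+t^\delta u]\in A(K\{u\}).
\]
We have $\Phi_{a,\delta}\neq0$, since $g[a]\neq0$. Call the ball
$B(a,\delta)$ {\em good} if the leading coefficient $P$ of
$\Phi_{a,\delta}$ is not in $K$. Moving the center to $a+t^\delta z$,
where $v(z)\geq0$, replaces $P(u)$ by $P(z_0+u)$. So goodness depends
only on the ball.

We claim that good balls exist, and that each contains a smaller one.
Let $\Phi$ be either $g[u]$, or $\Phi_{a,\delta}$ for a good ball. Write
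$\Phi=t^\nu(P+\Psi)$, where $P$ is the leading coefficient and
$v(\Psi)>0$. Let $\xi\in K$ be a root of $P$, chosen nonzero in the
first case. For $\varepsilon>0$, the leading term of
$P(\xi+t^\varepsilon u)$ is $t^{m\varepsilon}P_m$, where $P_m$ is
nonzero, homogeneous of degree $m\geq1$, and independent of
$\varepsilon$. If $m\varepsilon<v(\Psi)$, then $P_m$ is also the leading
coefficient of $\Phi(\xi+t^\varepsilon u)$. Thus $B(\xi,\varepsilon)$,
respectively $B(a+t^\delta\xi,\,\delta+\varepsilon)$, is good. This
proves the claim.

Now consider a nonempty chain of good balls $B(a_i,\delta_i)$. They have
a common point $a$: take the series agreeing with each $a_i$ in
exponents $<\delta_i$, and having no other terms. Expanding
$(a+t^\delta u)^{-1}$ as a geometric series, we get
\[
\Phi_{a,\delta}=\textstyle\sum_{m\geq0}t^{m\delta}G_m.
\]
Here $G_m$ does not depend on $\delta$ and has coefficients homogeneous
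of degree $m$. The $v(G_m)$ have a common lower bound, and
$G_0=g[a]\neq0$. Terms of different degrees cannot cancel, so
$B(a,\delta)$ is good if and only if
\begin{equation}\label{d.good}
\min\nolimits_{m\geq1}\,\bigl(v(G_m)+m\delta\bigr)\ \leq\ v(G_0).
\end{equation}
This holds for each $\delta_i$, so the $\delta_i$ are bounded above. The
left side of \eqref{d.good} is continuous for $\delta>0$, being locally
a minimum of finitely many affine functions. So \eqref{d.good} holds for
$\delta=\sup\delta_i$.

Thus every chain of good balls has a good ball in its intersection.
Zorn's Lemma gives a minimal good ball, contradicting the claim.
\end{proof}

The solution just found treats one variable as the unknown and makes the
others independent. The exchange property lets us shift that role, and
Lemma~\ref{L.coprod} disposes of the variables to which it cannot be
shifted.

\begin{corollary}\label{C.circuit}
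Let $f\in k\,F(Y)$ be inhomogeneous in $e_0\in Y$. Then there are a
finite set $I\subseteq Y$ containing $e_0$, and nonzero elements
$a_e\in A$ $(e\in I)$, with the following properties.\\[.3em]
\textup{(a)} Deleting any one member from $(a_e)_{e\in I}$ leaves an
independent family. Moreover, there is an infinite sequence of elements
of $A$ that can be appended to each of these families without
destroying independence.\\[.3em]
\textup{(b)} If $\pi:A\to R$ is a homomorphism of $Z$-algebras, then $f$
vanishes at every $Y$-indexed family of units of $R$ whose $e$-th member
is $\pi(a_e)$ for all $e\in I$.
\end{corollary}

\begin{proof}
Say $f$ involves only $e_0,\dots,e_n$. Put $a_{e_i}=y_i$ for $i\geq1$,
and let $a_{e_0}$ be given by Proposition~\ref{P.solve}. These $n+1$
elements annihilate $f\neq0$, so by Lemma~\ref{L.coprod} they are not
independent. Hence $da_{e_0}=\sum_{i=1}^n\lambda_i\,dy_i$ for some
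$\lambda_i\in\D$. Let $I$ consist of $e_0$ and those $e_i$ with
$\lambda_i\neq0$. Then (a) is linear algebra over $\D$, the sequence
being $y_{n+1},y_{n+2},\dots$\,.

Let $E$ be the $Z$-algebra generated by the $a_e^{\pm1}$ $(e\in I)$. The
$dy_i$ with $\lambda_i=0$ are linearly independent modulo the span of
$dE$. By Lemma~\ref{L.coprod}, $f$ therefore already vanishes in
$E\amalg Z\,F(\{e_0,\dots,e_n\}-I)$. This gives (b).
\end{proof}

\section{Gluing together the translates of a solution}\label{S.glue}

The relation $x^{-1}yx=2y$ has no solution in $A$. But if we write
$y^{(i)}$ for $x^{-i}yx^i$, it becomes the chain of inhomogeneous
relations $y^{(i+1)}=2y^{(i)}$. This is the rewriting used by Magnus
\cite{Magnus} for one-relator groups. Like him, we shall exploit the way
the translates of a relation overlap. The gluing, however, will be done
with vector spaces over division rings, in place of amalgamated
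products.

Let $F=F(X)$, and for $x\in X$ let $F_x=F(X-\{x\})$. Let $r\in kF$ be
non-monomial. Let $N$ be a normal subgroup of $F$ containing $\supp(r)$,
and suppose $Q=F/N$ is given a total order invariant under left and
right multiplication.

The Cayley graph $\Gamma$ of $Q$ has edge set $\E=Q\times X$. The
{\em $x$-edge} $(q,x)$ runs from $q$ to $qx$, and $Q$ acts on $\Gamma$
on the left. For $g\in F$ and $q\in Q$, let $g_q\in F(\E)$ be the path
that starts at $q$ and spells $g$. The map $g\mapsto g_q$ is one-to-one,
and we extend it linearly to $kF$. Thus $r_q\in k\,F(\E)$ is the
translate by $q$ of $r_1$, and is a combination of closed paths.

Let $V$ be a $Z$-vector space, with endomorphisms written on the right.
A {\em weighting} $\tau$ assigns to each edge an automorphism of $V$. It
makes the direct sum of copies $V_q$ $(q\in Q)$ of $V$ a right
$ZF$-module, in which
\begin{equation}\label{d.action}
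\text{$g\in F$ maps $V_q$ to $V_{qg}$ by $\tau(g_q)$.}
\end{equation}
In particular, $r$ acts on $V_q$ as $\tau(r_q)$.

Now assume that $r_1$ is inhomogeneous in some edge $e_0$, and fix $I$
and $(a_e)_{e\in I}$ as in Corollary~\ref{C.circuit}, for $f=r_1$.

\begin{proposition}\label{P.glue}
Suppose $I$ contains an $x$-edge. Let $T\subseteq Q$ be finite and
nonempty, and let $Y$ be a finite set of edges, none of them an
$x$-edge. Then there are a nonzero $Z$-vector space $V$ and a weighting
$\tau$ such that\\[.3em]
\textup{(a)} for each $q\in T$ there is a $Z$-algebra homomorphism
$\pi:A\to\End_Z(V)$ with $\tau(qe)=\pi(a_e)$ for all $e\in I$;
and\\[.3em]
\textup{(b)} the map $Z\,F(Y)\to\End_Z(V)$ induced by $\tau$ is
injective.
\end{proposition}

\begin{proof}
Let $V$ have infinite dimension $\kappa>\dim_ZA$. If $D$ is a division
$Z$-subalgebra of $A$, any $Z$-algebra homomorphism $D\to\End_Z(V)$
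makes $V$ a $D$-space of dimension $\kappa$. Also $V$ is isomorphic, as
a $Z$-space, to the direct sum of $\kappa$ copies of $A$. Hence
\begin{equation}\label{d.extend}
\text{all such homomorphisms $D\to\End_Z(V)$ are conjugate, and each
extends to $A$.}
\end{equation}

Write $T=\{q_1<\dots<q_n\}$, and order the $x$-edges by their initial
vertices. Let $e_j^-$ and $e_j^+$ be the least and greatest $x$-edges of
$q_jI$; they may coincide. Since the order on $Q$ is invariant on both
sides, we have $e_1^-<\dots<e_n^-$ and $e_1^+<\dots<e_n^+$. Put
\[
Y_j=(Y\cup q_1I\cup\dots\cup q_nI)-
\{e_1^-,\dots,e_{j-1}^-,\ e_{j+1}^+,\dots,e_n^+\}.
\]
Then $Y_j$ contains $Y$ and $q_jI$. For each edge $e$, the indices $j$
with $e\in Y_j$ form an interval. Furthermore
\begin{equation}\label{d.overlap}
Y_j\cap Y_{j+1}\ =\ Y_j-\{e_j^-\}\ =\ Y_{j+1}-\{e_{j+1}^+\}.
\end{equation}

For each $j$, define a family $a^j=(a^j_e)_{e\in Y_j}$ in $A$ as
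follows. Put $a^j_{q_je}=a_e$ for $e\in I$, and assign to the other
edges distinct terms of the sequence in Corollary~\ref{C.circuit}(a).
This family becomes independent when any one edge of $q_jI$ is deleted.
By \eqref{d.overlap}, both $a^j$ and $a^{j+1}$ are therefore independent
on $Y_j\cap Y_{j+1}$.

Choose any $Z$-algebra homomorphism $\pi_1:A\to\End_Z(V)$. Given
$\pi_j$, Lemma~\ref{L.iso} and \eqref{d.extend} provide a homomorphism
$\pi_{j+1}$ with
\[
\pi_{j+1}(a^{j+1}_e)=\pi_j(a^j_e)\qquad(e\in Y_j\cap Y_{j+1}).
\]
By the interval property, we can now define $\tau(e)=\pi_j(a^j_e)$,
using any $j$ for which $e\in Y_j$. Give all remaining edges weight $1$.
Then (a) holds by construction. Since $a^1$ is independent on $Y$ and
$\pi_1$ is injective, (b) follows from Lemma~\ref{L.coprod}.
\end{proof}

\begin{corollary}\label{C.glue}
If $I$ contains an $x$-edge, then $(r)\cap kF_x=0$.
\end{corollary}

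\begin{proof}
Suppose $0\neq m=\sum_jc_ju_j\,r\,v_j\in kF_x$, where $c_j\in k$ and
$u_j,v_j\in F$. Apply Proposition~\ref{P.glue}, taking for $T$ the set
of images of the $u_j$, and for $Y$ the set of edges occurring in $m_1$.
By part (a) and Corollary~\ref{C.circuit}(b), $\tau(r_q)=0$ for all
$q\in T$. Hence $V_1\,m=0$ in the module \eqref{d.action}.

On the other hand, let $q$ be a coset of $N$ meeting $\supp(m)$, and let
$m'$ be the part of $m$ supported in that coset. The component
$V_1\to V_q$ of the action of $m$ is $\tau(m'_1)$, which is nonzero by
part (b). This is a contradiction.
\end{proof}

It remains to show that a suitable $N$ always exists.

\begin{theorem}\label{T.main}
Let $k$ be a field of characteristic $0$, let $F$ be the free group on a
set $X$, and let $r\in kF$ be non-monomial. Then there is an $x\in X$
such that the natural map $kF_x\to kF/(r)$ is injective. In particular
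$(r)\neq kF$, so every free group is $k$-resistant.
\end{theorem}

\begin{proof}
Multiplying $r$ by a group element, we may assume $1\in\supp(r)$. The
terms $\gamma_c(F)$ of the lower central series have trivial
intersection. So there is a largest $c$ with
$\supp(r)\subseteq\gamma_c(F)$. Let $N=\gamma_c(F)$. Then $Q=F/N$ is
torsion-free nilpotent, so it admits a total order invariant on both
sides.

Some $g\in\supp(r)$ lies outside $\gamma_{c+1}(F)$, hence outside
$[N,N]$. Since $N/[N,N]=H_1(\Gamma,\Z)$, the closed path $g_1$ has
nonzero exponent sum in some edge $e_0$. The trivial path also occurs in
$r_1$, so $r_1$ is inhomogeneous in $e_0$. As $e_0\in I$,
Corollary~\ref{C.glue} applies to the $x$ for which $e_0$ is an
$x$-edge.
\end{proof}

\section{Toward a Freiheitssatz}\label{S.Frei}

Which generators can serve as the $x$ of Theorem~\ref{T.main}? Some
restriction is needed, as $r=x(y-1)$ shows. Bergman
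\cite[Question~23]{B} asks whether, once $r$ is suitably reduced, every
generator occurring in $r$ will do. We do not prove that in full. But we
can show that failure is possible only when $r$ is homogeneous in $x$
and can also be made to vanish identically in $x$.

\begin{theorem}\label{T.Frei}
Let $k$, $F$, $r$ be as in Theorem~\ref{T.main}, and let $x\in X$. Then
$kF_x\to kF/(r)$ is injective if either of the following holds.\\[.3em]
\textup{(a)} The element $r$ is inhomogeneous in $x$.\\[.3em]
\textup{(b)} For no extension field $L$ of $k$ does $r$ lie in the ideal
of $LF$ generated by a proper ideal of $LF_x$.
\end{theorem}

\begin{proof}
For (a), apply Corollary~\ref{C.glue} with $N=F$ and $e_0=(1,x)$.

For (b), normalize $r$ and choose $N$ and $I$ as in the proof of
Theorem~\ref{T.main}. By Corollary~\ref{C.glue}, we may assume that $I$
has no $x$-edge. We shall show that (b) then fails for $L=Z$.

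Regard $I$ as a subgraph of $\Gamma$, with components $I_1,\dots,I_n$,
and choose a vertex $p_i$ in each. Let $H_i\subseteq F_x$ be the group
of words spelled by closed paths in $I_i$ at $p_i$. Let
$\rho_i:ZH_i\to A$ be obtained by evaluating these paths at the $a_e$.
Extend spanning trees of the $I_i$ to a spanning tree of $\Gamma$. This
gives a free decomposition
\[
N=H_0*g_1H_1g_1^{-1}*\dots*g_nH_ng_n^{-1},
\]
where $g_i$ is spelled by the path in the tree from $1$ to $p_i$. Let
$R=ZH_0\amalg A\amalg\dots\amalg A$, with $n$ copies of $A$. Let
$\theta:ZN\to R$ be the identity on $H_0$, and be given by $\rho_i$ on
the $i$-th remaining factor.

We claim that $\theta(r)=0$. Let $V$ be a free right $R$-module of
infinite rank exceeding $\dim_ZA$. Weight each tree edge by $1$, and
each other edge by the image under $\theta$ of the loop it determines.
For this weighting $\tau$, the map $\tau(r_1)$ is the action of
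$\theta(r)$.

By \eqref{d.extend}, the $n$ actions of $A$ on $V$ are all conjugate to
a single action $\pi$. So on closed paths in $I_i$ at $p_i$, the
weightings $\tau$ and $e\mapsto\pi(a_e)$ agree up to a conjugation. The
$I_i$ are connected and have no common vertices. Hence we can choose
automorphisms $h_q$ of $V$ $(q\in Q)$ such that the weighting
\[
\tau'(e)=h_p^{-1}\,\tau(e)\,h_q\qquad(e\text{ an edge from $p$ to $q$})
\]
equals $\pi(a_e)$ for all $e\in I$. Then $\tau'(r_1)=0$ by
Corollary~\ref{C.circuit}(b). Since $\tau'(r_1)$ is conjugate to
$\tau(r_1)$, the claim follows.

Coproducts over a field preserve injections, so the kernel of $\theta$
is generated by the sets $g_i(\ker\rho_i)g_i^{-1}$. If $n>1$, each $I_i$
is a proper subset of $I$. Then each $\rho_i$ is injective, by
Corollary~\ref{C.circuit}(a) and Lemma~\ref{L.coprod}, which forces
$r=0$. So $n=1$, and $r$ lies in the ideal of $ZF$ generated by
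$\ker\rho_1\subseteq ZF_x$.

Finally, $\ker\rho_1$ generates a proper ideal of $ZF_x$. For suppose
$1=\sum_ju_js_jv_j$, with $s_j\in\ker\rho_1$ and $u_j,v_j\in F_x$. Apply
Proposition~\ref{P.glue} for any generator that has an edge in $I$,
taking $Y$ empty and $T=\{(u_jN)\,p_1^{-1}\}_j$. By part (a) of that
proposition, $\ker\rho_1$ kills each $V_1u_j$. So $V_1=0$, a
contradiction.
\end{proof}

For instance, let $r=1+y-x^{-1}y^{-1}xy$. This is the trinomial used in
\cite[Corollary~7]{B} to collapse the group algebras of nonabelian
solvable groups. In the free group on $x$ and $y$, it satisfies (a) for
the generator $y$. It satisfies (b) for the generator $x$, because
substituting a nonzero scalar $\lambda$ for $y$ turns $r$ into
$\lambda$. So both $k[x^{\pm1}]$ and $k[y^{\pm1}]$ embed in $kF/(r)$.

\section{Commuting subgroups, and residually free groups}\label{S.comm}

One might next hope to pass from free groups to their direct products.
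The following obstruction rules this out. Here $k$ is an arbitrary
field.

\begin{theorem}\label{T.comm}
If a group $G$ has two nonabelian subgroups that centralize each other,
then $G$ is not $k$-resistant for any field $k$.
\end{theorem}

\begin{proof}
If $G$ has torsion, then, having more than three elements, it has a
non-monomial unit in $kG$ by \cite[Lemma~13.1.1]{Passman}. So assume $G$
is torsion-free. Choose noncommuting elements $x,y$ in one subgroup and
$x',y'$ in the other, and put
\[
c=xy-yx,\qquad c'=x'y'-y'x',\qquad s=c'\,c\,(x+x')\,c'.
\]
Each factor of $s$ has exactly two terms. Such an element is not a zero
divisor, since no nonidentity element of $G$ stabilizes a nonempty
finite subset. So $s\neq0$. Choose $n$ with $y^n\notin\supp(s)$. Then
$r=y^n-s$ is non-monomial.

We now compute in $kG/(r)$. There $s$ is a unit, so $c'$ is invertible
on both sides, and
\[
c\,(x+x')={c'}^{-1}y^n{c'}^{-1}.
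\]
Hence $c$ is right invertible, and $c\,(x+x')$ commutes with $y$.
Writing $b=cy-yc$, the latter fact says that
\[
bx+c^2+bx'=0.
\]
Taking the commutator of this equation with $y'$ gives $bc'=0$, so
$b=0$. The equation then reads $c^2=0$. As $c$ is right invertible,
$1=0$.
\end{proof}

In particular $F_2\times F_2$ is not resistant, where $F_2$ is free of
rank $2$. It is the right-angled Artin group of a $4$-cycle, so
\cite[Question~21]{B}, which asks whether all right-angled Artin groups
are resistant, has a negative answer. Together with
Theorem~\ref{T.main}, this also shows that resistance over all fields of
characteristic~$0$ is not preserved by direct products; compare
\cite[Question~19]{B}.

Among residually free groups this is the only obstruction. The use of
normal closures in the proof below follows B.\,Baumslag \cite{BB}.

\begin{corollary}\label{C.resfree}
Let $k$ have characteristic $0$. A residually free group $G$ is
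$k$-resistant if and only if it has no subgroup isomorphic to
$F_2\times F_2$.
\end{corollary}

\begin{proof}
Necessity follows from Theorem~\ref{T.comm}. So assume $G$ has no such
subgroup.

A central element $z\neq1$ survives in a free quotient with nontrivial
center, that is, in a quotient $\Z$. In particular, no nontrivial
commutator is central. A noncentral element $g$ survives in a nonabelian
free quotient, so its normal closure contains a copy of $F_2$.

The normal closures of two noncentral elements therefore cannot
centralize each other. So their intersection contains a nontrivial
commutator, which is again noncentral. By induction, the normal closures
of finitely many noncentral elements share an element $\neq1$. A
homomorphism to a free group that does not kill this element kills none
of the given ones.

Now let $r\in kG$ be non-monomial. Applying these remarks to the
elements $g^{-1}h$ with $g\neq h$ in $\supp(r)$, we get a homomorphism
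$G\to F\times\Z^m$, with $F$ free, which is one-to-one on $\supp(r)$. By
\cite[Proposition~20]{B}, resistance over all fields of
characteristic~$0$ is preserved under direct product with a torsion-free
abelian group. So by Theorem~\ref{T.main}, the image of $r$ generates a
proper ideal. Hence so does $r$.
\end{proof}

Thus in characteristic $0$ all fully residually free groups are
resistant, among them the fundamental groups of closed orientable
surfaces. So are all free products of torsion-free abelian groups, since
\cite[Proposition~17]{B} reduces that case to $F_2$.

\section{What is left open}\label{S.open}

Our proof needs characteristic $0$ for the factorials in
\eqref{d.star}, for property \eqref{d.closed}, and for the independence
of the $dy_l$. The rest of it uses only the conclusions of
Propositions~\ref{P.d} and~\ref{P.solve}. So Question~\ref{Q.free} would
be completely settled by a positive answer to

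\begin{question}
For $k$ of characteristic $p>0$, is there a division $k$-algebra $A$,
with center $Z$ and elements $y_1,y_2,\dots$, for which the second
sentence of Proposition~\ref{P.d} and the statement of
Proposition~\ref{P.solve} hold?
\end{question}

This is unlikely to be easy. Resistance of free groups in characteristic
$p$ would imply that every nonconstant element of a free associative
algebra in that characteristic generates a proper ideal. That is a
problem of Cohn \cite{Cohn74}, for which we know of no solution.

Even in characteristic $0$, Bergman's Freiheitssatz remains open for the
elements not reached by Corollary~\ref{C.glue} or Theorem~\ref{T.Frei}.
And for right-angled Artin groups, Theorem~\ref{T.comm} leaves

\begin{question}
If a graph has no induced $4$-cycle, is its right-angled Artin group
resistant in characteristic $0$? In particular, is this so for the path
on four vertices?
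\end{question}

\end{document}
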